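\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Dd}{\Delta_{\mathrm{dual}}}
\newcommand{\Dc}{\Delta_{\mathrm{cdf}}}

\title{Tight bounds for tolerant testing and entropy estimation\\ with dual and cumulative dual access}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne and Rubinfeld studied algorithms that can sample a distribution over $[n]$ and also evaluate its mass function (\emph{dual} access) or its distribution function (\emph{cumulative dual} access). We settle their estimation problems in both models, up to absolute constant factors and in all parameters. We determine
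\begin{itemize}
\item the query complexity of tolerant testing of uniformity, identity and closeness, for all $n,\eps_1,\eps_2$;
\item the optimal error in estimating entropy, in terms of $n$, the number of queries, and the distance of the distribution from monotonicity.
\end{itemize}
For arbitrary distributions, estimating entropy to $\pm\Delta$ takes $\Theta(\min\{n,\ln^2(2+n\Delta^2)/\Delta^2\})$ queries. For monotone distributions and constant $\Delta$, it takes $\Theta(\ln^{4/3}n)$ dual and $\Theta(\ln^{2/3}n)$ cumulative dual queries. The gap between the models on this problem, previously claimed to be exponential, is therefore quadratic. An exponential gap does occur, without any structural promise, for tolerant uniformity testing at distances near~$1$.
\end{abstract}

\section{Introduction}
\subsection{Background}
Estimating the entropy of a distribution over $[n]$, or its distance from uniform, takes order $n/\ln n$ samples \cite{VV11}. Far fewer suffice if the probabilities of individual elements can be looked up. This was observed for entropy in \cite{BDKR05,GMV06}, and developed systematically by Canonne and Rubinfeld \cite{CR14}. They gave $(\eps_1,\eps_2)$-tolerant testers with $O(1/(\eps_2-\eps_1)^2)$ queries, and an entropy estimator with $O(\ln^2(n/\Delta)/\Delta^2)$ queries.

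Caferov, Kaya, O'Donnell and Say \cite{CKOS15} then proved an $\Omega(\ln^2 n/\Delta^2)$ lower bound for entropy. It holds in both models, when $\Delta$ is polynomially larger than $n^{-1/2}$. Other work treats monotonicity testing \cite{Can15}, probability-revealing samples \cite{OS18} and effective support size \cite{NT23}; see \cite{Can20} for a survey.

\subsection{The models: dual and cumulative dual oracles}
\begin{definition}[\cite{CR14}]
An algorithm with \emph{dual access} to a distribution $D$ over $[n]$ may request an independent sample from $D$, or the value $D(i)$ at a point $i$ of its choice. With \emph{cumulative dual access}, it may request a sample or the value $D(\{1,\dots,i\})$. Each request counts as one query.
\end{definition}
Answers are exact throughout this paper, so two cumulative queries give $D(i)$. Algorithms may be adaptive and randomized, and must succeed with probability at least $2/3$.

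\subsection{Motivation and discussion}
The bounds above do not say how much cumulative queries are worth. The lower bound of \cite{CR14} for tolerant testing applies only to dual access, and does not track the two thresholds separately. The same paper leaves open whether cumulative queries help on any of its problems in the absence of a promise.

The one separation it offers concerns the entropy of nearly monotone distributions. There it gives an $\Omega(\ln n)$ dual lower bound and states a cumulative upper bound polynomial in $\ln\ln n$. We show that this upper bound is incorrect, and find the true complexity in both models.

\subsection{Our results and techniques}
For $0\le\eps_1<\eps_2\le1$, put
\begin{equation}\label{eq:Q}
\gamma=\eps_2-\eps_1,\qquad Q=\min\Big\{n,\frac{\eps_2(1-\eps_1)}{\gamma^2}\Big\},\qquad k=n(1-\eps_2).
\end{equation}
Table~\ref{tab} lists the resulting query complexities. Its entropy rows are special cases of Theorem~\ref{thm:ent}, our main result. That theorem covers every distance $\eta\in[0,1]$ from monotonicity, and its algorithms need not know $\eta$.

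\begin{table}[h]\centering\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}\hline
Problem & Dual & Cumulative dual\\\hline\hline
Tolerant identity, closeness & \multicolumn{2}{c|}{$\Theta(Q)$}\\\hline
Tolerant uniformity ($k\ge2$) & $\Theta(Q)$ & $\Theta(k\ln(1+Q/k))$\\\hline
Entropy to $\pm\Delta$ & \multicolumn{2}{c|}{$\Theta(\min\{n,\ \ln^2(2+n\Delta^2)/\Delta^2\})$}\\\hline
Entropy to $\pm\Delta$, monotone $D$ & $\Theta(\min\{(L/\Delta)^2,(L^2/\Delta)^{2/3}\})$ & $\Theta(\min\{(L/\Delta)^{2/3},(L^2/\Delta)^{2/5}\})$\\\hline
Support size to $\pm\eps n$ & \multicolumn{2}{c|}{$\Theta(\min\{n,1/\eps^2\})$}\\\hline
\end{tabular}
\caption{\label{tab}Query complexities. Here $L=\ln n$ and $\Delta\le L/3$, and the monotone row is stated for $\Delta\ge1/n$. For support size, the new part is the cumulative lower bound.}
\end{table}

Our entropy algorithms first find a step function that approximates $D$. They then estimate only the difference between the two entropies, using the Horvitz--Thompson estimator \cite{HT52}. Adaptive approximation followed by sampling is familiar from numerical integration, where it gives error $q^{-3/2}$ from $q$ values of a monotone function \cite{Nov92} and $q^{-5/2}$ for a convex one \cite{NP94}. We use the subdivision rule of Birman and Solomyak \cite{BS67} (see \cite{GGM23} for monotone functions), inside a geometric partition in the style of Birg\'e \cite{Bir87}.

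The main difficulty is that $D$ is only close to monotone, so a misleading value can derail the subdivision. Lemma~\ref{lem:bracket} handles this at a constant cost per interval and with a constant-factor loss in $\ell_1$. It is related in spirit to local correction of monotone functions \cite{SS10,LV23}.

As in \cite{CR14,CKOS15}, our lower bounds hide bits in blocks of fixed mass. For monotone distributions, the blocks are built from the steps of a geometric staircase. Under dual access one bit can move mass between two distant steps. Under cumulative access it has to move mass within one step, and this accounts for the two different rates.

\subsection{Organization}
Section~\ref{sec:pre} contains notation and the tools common to all lower bounds. Section~\ref{sec:tol} treats tolerant testing, and Section~\ref{sec:ent} treats entropy and support size.

\section{Preliminaries}\label{sec:pre}
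We assume $n\ge2$. Logarithms are natural, and $\ln_+=\max\{\ln,0\}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. We write $\dtv(D,D')=\frac12\|D-D'\|_1$ and $H(D)=-\sum_iD(i)\ln D(i)$. The Hamming weight of a bit string $x$ is $|x|$.

An \emph{$(\eps_1,\eps_2)$-tolerant tester} must accept if $\dtv(D,D')\le\eps_1$ and reject if $\dtv(D,D')\ge\eps_2$. In \emph{uniformity} testing, $D'$ is uniform. In \emph{identity} testing, $D'$ is known, and we take the worst case over $D'$. In \emph{closeness} testing, both distributions are given by oracles.

The following bound for approximate counting is standard. We include a proof because we need it for all weights.

\begin{lemma}\label{lem:count}
There is a constant $c_*>0$ with the following property. Let $0\le k_0<k_1\le K$ be integers, and put
\[
d=k_1-k_0,\qquad T=\min\{K,\ k_1(K-k_0)/d^2\}.
\]
If an algorithm reads at most $c_*T$ bits of $x\in\{0,1\}^K$, then its acceptance probabilities on uniformly random strings of weights $k_0$ and $k_1$ differ by at most $1/10$. Moreover, $T\ge K/16$ whenever $d\le4$.
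\end{lemma}
\begin{proof}
By complementing, assume $k_0+k_1\le K$. By symmetry, assume that the algorithm reads the first $r\le c_*T$ bits. If $d\ge k_0$, couple the strings so that they differ in $d$ random positions. The answers then differ with probability at most $rd/K\le2c_*$.

Otherwise $k_1<2k_0$, and hence $k_1<2K/3$. Stop reading as soon as at least $k_0/2$ ones have appeared. By Markov's inequality, this happens with probability at most $4c_*$ for either weight. Until then, the conditional probabilities $p_0,p_1$ that the next bit is $1$ satisfy
\[
k_1/(2K)\le p_1\le3/4,\qquad 0\le p_1-p_0\le2d/K.
\]
Each bit therefore adds at most $(p_1-p_0)^2/(p_1(1-p_1))\le32d^2/(Kk_1)$ to the Kullback--Leibler divergence. The total is at most $32c_*$, and Pinsker's inequality proves the claim for small $c_*$.

Finally, the positive integers $k_1$ and $K-k_0$ have sum at least $K+1$, so their product is at least $K$.
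\end{proof}

\begin{definition}
Distributions $(D_x)_{x\in\{0,1\}^K}$ form a \emph{block family}, with disjoint blocks $S_1,\dots,S_K\subseteq[n]$, if the restriction of $D_x$ to $S_j$ depends only on $x_j$, while the masses $D_x(S_j)$ and the values outside the blocks do not depend on $x$.
\end{definition}

\begin{lemma}\label{lem:sim}
In a block family, a dual query to $D_x$ can be simulated by reading at most one bit of $x$. If the blocks are intervals, so can a cumulative query.
\end{lemma}
\begin{proof}
To sample, first choose a block or an outside point according to the fixed masses. Then read the bit of the chosen block, if any, and sample within it. A value $D_x(i)$ depends on at most one bit. If the blocks are intervals, a prefix of $[n]$ cuts at most one of them.
\end{proof}

\section{Uniformity and identity of distributions}\label{sec:tol}
\subsection{Tolerant testing}
\begin{theorem}\label{thm:tol}
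Let $0\le\eps_1<\eps_2\le1$, and define $Q$ and $k$ by \eqref{eq:Q}.
\begin{enumerate}
\item[(a)] Tolerant identity and closeness testing have query complexity $\Theta(Q)$ in both models.
\item[(b)] If $k\ge2$, tolerant uniformity testing has query complexity $\Theta(Q)$ with dual access and $\Theta(k\ln(1+Q/k))$ with cumulative dual access. If $k<2$, then $O(1)$ queries suffice in either model.
\end{enumerate}
\end{theorem}
For example, at $\eps_1=1-3/n$ and $\eps_2=1-2/n$, uniformity testing takes $\Theta(n)$ dual queries but only $\Theta(\ln n)$ cumulative dual queries.

For uniformity we use the notation
\[
g=n\gamma,\qquad S=S(D)=\sum_i\min\{nD(i),1\}.
\]
The distance of $D$ from uniform is $1-S/n$. The tester must therefore reject if $S\le k$ and accept if $S\ge k+g$.

\begin{proof}[Proof of the upper bounds]
Reading the whole input costs $O(n)$ queries. Alternatively, we use the estimator of \cite{CR14}: draw $i\sim D$ and toss a coin with bias $(1-D'(i)/D(i))_+$. The probability of heads is $\dtv(D,D')$. Repeat, and compare the frequency of heads with $(\eps_1+\eps_2)/2$. The worst cases are the biases $\eps_1$ and $\eps_2$, where a toss has variance at most $\eps_2(1-\eps_1)$. Chebyshev's inequality gives all the $O(Q)$ bounds.

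Suppose that $k<2$. If $S\le k$, then exactly one point $i$ has mass at least $1/n$, and $S=1+n(1-D(i))$. Hence $D(i)\ge1-(k-1)/n>1/2$. Conversely, a point of mass at least $1-(k-1)/n$ certifies that $S\le k$. It suffices to evaluate two samples.

It remains to give the cumulative tester for $k\ge2$. We may assume $Q>4k$, which implies $\eps_2>3/4$. Call an interval $I$ \emph{heavy} if $D(I)>1/n$. A heavy interval contributes at least $1$ to $S$, and any other interval contributes exactly $nD(I)$.

Start with a partition into $O(k)$ intervals of length at most $\lceil n/k\rceil$. In each round, query the masses of the new intervals. Accept if more than $k$ intervals are heavy, and otherwise bisect every heavy interval longer than $n/Q$. This ends after $O(\ln(Q/k))$ rounds of $O(k)$ queries each. We then know the contribution to $S$ from outside a set $U$ of at most $kn/Q$ points.

If $Q=n$, read all of $U$. Otherwise $|U|\lesssim kg^2/(k+g)$. Evaluating $O(k)$ uniform points of $U$ then gives an unbiased estimate of $S$ with variance at most $g^2S/(100(k+g))$. Compare it with $k+g/2$. Under the promise, $S$ is at distance at least $\frac g2\max\{1,S/(k+g)\}$ from this threshold. By Chebyshev's inequality, the error probability is at most $1/25$.
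\end{proof}

\subsection{Lower bounds}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tol}(a)]
Let $K=\lfloor n/2\rfloor$. Let $D_x$ put mass $1/K$ on $2j-1+x_j$ for each $j\in[K]$, and take $D'=D_{0\cdots0}$. The blocks are adjacent pairs, and $\dtv(D_x,D')=|x|/K$. Apply Lemmas~\ref{lem:count} and~\ref{lem:sim} with $k_0=\lfloor\eps_1K\rfloor$ and $k_1=\lceil\eps_2K\rceil$. If $\gamma K\ge1$, then $d\le3\gamma K$ and $T\gtrsim Q$. Otherwise $d\le2$ and $T\gtrsim n$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:tol}(b)]
At least one query is necessary, so we may assume that $Q$, and hence $n$, exceeds a large constant.

If $\eps_2\le1/3$, start from the uniform distribution and let $K=\lfloor n/2\rfloor$. When $x_j=1$, give the $j$th adjacent pair the masses $(2/n,0)$. The distance from uniform is $|x|/n$. Take $k_0=\lfloor\eps_1n\rfloor$ and $k_1=\lceil\eps_2n\rceil\le K$. Since $K-k_0\gtrsim n$, the preceding calculation gives $\Omega(Q)$ in both models. From now on assume $\eps_2>1/3$, so that $k<2n/3$.

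\paragraph{Construction.} Put
\[
w=\lceil16n/Q\rceil,\qquad K=\min\{\lfloor k/2\rfloor,\lfloor(n-1)/w\rfloor\},\qquad B=\lfloor(n-1)/(Kw)\rfloor.
\]
Then $K\asymp\min\{k,Q\}$ and $B\asymp Q/K$. Since $Q\le n(k+g)/g^2\le n^2/g^2$ and $Q$ is large, we have $g,w\le n/12$ and $w\ge16\max\{1,g^2/(k+g)\}$. We claim that
\begin{equation}\label{eq:room}
Kw\ge5k/4+g.
\end{equation}
If $K=\lfloor(n-1)/w\rfloor$, then $Kw\ge11n/12$, which suffices. Otherwise $K\ge k/4$ and $Kw\ge4k$, which suffices when $g\le k$. When $g>k$, we have $w\ge8g$.

Lay out $K$ consecutive blocks in $[n-1]$, each made of $B$ slots of $w$ consecutive points. In block $j$, choose a slot $\sigma_j$ uniformly and independently, and give it mass $w/n$. This mass sits on the first point of the slot if $x_j=0$, and is spread evenly over the slot if $x_j=1$. Put all remaining mass, which is at least $1/n$, on the point $n$. Then $S=1+K+(w-1)|x|$, so the tester distinguishes the weights
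\[
k_0=\Big\lfloor\frac{k-1-K}{w-1}\Big\rfloor,\qquad k_1=\Big\lceil\frac{k+g-1-K}{w-1}\Big\rceil.
\]
These satisfy $0\le k_0<k_1\le K$, by $k\ge2$ and \eqref{eq:room}.

If $g\le w$, then $d\le4$. If $g>w$, then $g\le k$, and so $w\ge8g^2/k$. In that case we also have $d\lesssim g/w$, $k_1\ge k/(2w)$ and $k_0\le k/w\le4K/5$. Either way $T\gtrsim K$. By Lemma~\ref{lem:count}, there is a constant $c_1>0$ such that reading $c_1K$ bits gives advantage at most $1/10$. Lemma~\ref{lem:sim} now gives a lower bound of $\Omega(K)$, which is enough when $B<1600$.

\paragraph{Reduction.} Let $B\ge1600$. Suppose that the tester makes $q\le c_2KB$ dual queries, or $q\le c_2K\ln B$ cumulative dual queries, where $c_2$ is a small constant. A simulator that chooses $\sigma$ itself needs $x_j$ only when a sample or a query falls in slot $\sigma_j$ of block $j$. We bound the number of such blocks.

Draw in advance the blocks in which $q$ samples fall. Their law does not depend on $x$ or $\sigma$. The blocks have total mass at most $1/B$, so more than $c_1K/2$ of them are sampled with probability at most $2c_2/c_1\le1/40$.

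Now fix $x$, the tester's coins, the slots of the sampled blocks, and the samples themselves. The other $\sigma_j$ remain independent and uniform, and the execution is a decision tree on them. A path that hits $r$ of these slots has probability at most $B^{-r}$.

A cumulative query compares one $\sigma_j$ with a given slot and has three outcomes. So the probability of hitting $r$ slots is at most $3^qB^{-r}$. A dual query only tests equality. If we stop at the $r$th new hit, at most $\binom qr$ paths reach it, so the probability is at most $(eq/(rB))^r$. For $r=\lceil c_1K/2\rceil$ and small $c_2$, both bounds are at most $1/40$.

Thus the simulator needs more than $c_1K$ bits with probability at most $1/20$. If it aborts in that event, its advantage is still at least $1/3-1/10$, a contradiction. The resulting lower bounds are $KB\asymp Q$ and $K\ln(1+B)\asymp k\ln(1+Q/k)$.
\end{proof}

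\section{Entropy and support size}\label{sec:ent}
\subsection{Additive estimation of entropy}
Let $\Mon_\eta$ be the set of distributions over $[n]$ within total variation distance $\eta$ of a non-increasing distribution. This set is convex, and $\Mon_1$ contains all distributions. Let $\Dd(n,q,\eta)$ be the infimum of all $\Delta$ such that $q$ dual queries suffice to estimate $H(D)$ to $\pm\Delta$ for every $D\in\Mon_\eta$. Define $\Dc(n,q,\eta)$ in the same way for cumulative dual access.

\begin{theorem}\label{thm:ent}
There is a constant $c_0>0$ such that the following holds for all $1\le q\le c_0n$ and $\eta\in[0,1]$. With
\[
\ell=\ln(n/q),\qquad\theta=\min\{1,\ell/q\},\qquad\rho=\min\{\eta,\sqrt{\eta/q}\},
\]
we have
\[
\Dd(n,q,\eta)\asymp\frac{\ell\theta}{q^{1/2}}+\ell\rho+\eta\ln_+\frac1{\eta q},
\qquad\qquad
\Dc(n,q,\eta)\asymp\frac{\ell\theta}{q^{3/2}}+\ell\rho.
\]
\end{theorem}
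The terms involving $\eta$ are zero when $\eta=0$. Since $n$ queries determine $D$, the restriction $q\le c_0n$ affects query complexities only by a constant factor.

\begin{corollary}
Let $L=\ln n$ and $0<\Delta\le L/3$. Estimating the entropy of an arbitrary distribution to $\pm\Delta$ takes $\Theta(\min\{n,\ln^2(2+n\Delta^2)/\Delta^2\})$ queries in either model. For monotone distributions and $\Delta\ge1/n$, the dual and cumulative dual complexities are, respectively,
\[
\Theta\big(\min\{(L/\Delta)^2,(L^2/\Delta)^{2/3}\}\big)
\quad\text{and}\quad
\Theta\big(\min\{(L/\Delta)^{2/3},(L^2/\Delta)^{2/5}\}\big).
\]
\end{corollary}
\begin{proof}
At least one query is needed. For $\eta\in\{0,1\}$ the rates decrease at least as fast as $q^{-1/2}$, so they can be inverted up to constants. For $\eta=1$ both rates are $\ell/\sqrt q$, and we solve $t\ln^2t=n\Delta^2$ for $t=n/q$. For $\eta=0$ and $\Delta\ge1/n$, the relevant values of $q$ are at most $n^{2/3+o(1)}$, so $\ell\asymp L$.
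\end{proof}

\begin{remark}
This contradicts the bound $\tilde O(\ln^2(L/\Delta)/\Delta^2)$ stated for monotone distributions in \cite[Section~4.2.2]{CR14}. That argument discards the intervals $I$ for which $D(I)/|I|$ is below a threshold, but bounds the loss as though $D(I)$ were below it. On the uniform distribution, with constant $\Delta$ and large $n$, it discards every interval.
\end{remark}

\subsection{Lower bounds}
Fix an even integer $A\ge2/c_*$, and put $K=Aq$ and $c_0=(8A)^{-2}$. Then $\ell\ge2\ln(8A)$ and $n\ge8Ke^{\ell/2}$.

\begin{lemma}\label{lem:entlb}
Let $1\le t\le K/2$ be an integer. Let $(D_x)$ be a block family with $D_x\in\Mon_\eta$ whenever $|x|\le t$. Suppose that switching any bit from $0$ to $1$ lowers the entropy by at least $\delta$, or that every such switch raises it by at least $\delta$. Then $\Dd\gtrsim\delta\sqrt t$. If the blocks are intervals, then also $\Dc\gtrsim\delta\sqrt t$.
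\end{lemma}
\begin{proof}
Entropy is a sum of contributions from the blocks and the outside points. In each block, replace the profile for bit $1$ by a convex combination of the two profiles for which the change is exactly $\delta$. The new $D_x$ is a mixture of old distributions $D_y$ with $y\le x$ coordinatewise. It therefore still lies in $\Mon_\eta$ when $|x|\le t$.

An estimate with error less than $\delta\lfloor\sqrt t\rfloor/2$ distinguishes the weights $t-\lfloor\sqrt t\rfloor$ and $t$. For these weights $T\ge K/2$, so $q\le c_*T$. This contradicts Lemmas~\ref{lem:count} and~\ref{lem:sim}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:ent}]
We obtain each term separately.

\paragraph{A staircase.} Put
\[
h=\frac{\ell}{6K},\qquad\alpha=\frac{\min\{h,1\}}4\asymp\theta,\qquad s=\max\{2,\lfloor e^{h/2}\rfloor\}.
\]
Starting at $1$, lay out consecutive intervals $J_1,\dots,J_{2K}$ with $|J_j|=s\lceil e^{jh}\rceil$. Their total length is at most $8Ke^{3Kh}\le n$. Give each point of $J_j$ mass proportional to $e^{-jh}$, and give later points mass zero. Every step $J_j$ then has mass at least $1/(4K)$.

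Multiplying values by factors in $[e^{-h/2},e^{h/2}]$ preserves the order between different steps. This range contains $[1-\alpha,1+(s-1)\alpha]$. Hence the next two families consist of monotone distributions, and we can take $t=K/2$.

\paragraph{Dual access.} Use the blocks $J_j\cup J_{K+j}$ for $j\in[K]$. When $x_j=1$, move mass $\alpha/(4K)$ from $J_{K+j}$ to $J_j$, keeping both steps flat. Throughout this transfer, the ratio of their heights is at least $e^{Kh}$. The entropy thus falls by at least $Kh\cdot\alpha/(4K)$. Lemma~\ref{lem:entlb} gives $\Dd\gtrsim\alpha h\sqrt K\asymp\ell\theta/\sqrt q$.

\paragraph{Cumulative dual access.} Use the blocks $J_1,\dots,J_K$. When $x_j=1$, multiply the first $|J_j|/s$ values in $J_j$ by $1+(s-1)\alpha$, and the others by $1-\alpha$. This preserves the mass of $J_j$. With $\varphi(u)=u\ln u-u+1\ge0$, the entropy falls by that mass times
\[
\tfrac1s\,\varphi(1+(s-1)\alpha)+(1-\tfrac1s)\,\varphi(1-\alpha).
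\]
If $h\le20$, the second term is at least $\alpha^2/4\gtrsim\alpha h$. If $h>20$, the first is at least $\frac14(\ln(s/4)-1)\gtrsim\alpha h$. Thus $\delta\gtrsim\alpha h/K$, and $\Dc\gtrsim\alpha h/\sqrt K\asymp\ell\theta/q^{3/2}$.

\paragraph{The term $\ell\rho$.} Here we use a sparse version of the construction of \cite{CKOS15}. Let $\eta>0$, $\mu=\min\{\eta,1/(2K)\}$ and $w=\lfloor(n-1)/K\rfloor\ge e^{\ell/2}$. Give the point $1$ mass $1-K\mu$. Follow it with $K$ flat intervals, each of length $w$ and mass $\mu$. This distribution is monotone.

When $x_j=1$, concentrate the mass of the $j$th interval on one of its points. This lowers the entropy by $\mu\ln w$ and moves at most $\mu$ mass. Taking $t=\min\{K/2,\lfloor\eta/\mu\rfloor\}$ gives error $\gtrsim\mu\ell\sqrt t\gtrsim\ell\rho$ in both models.

\paragraph{The last dual term.} For $0<\eta<1/K$, start from the uniform distribution on $[K]$. When $x_j=1$, move mass $\eta$ from $j$ to $K+j$. This raises the entropy by at least $\eta\ln(1/(\eta K))$. Taking $t=1$ gives $\Dd\gtrsim\eta\ln_+(1/(\eta K))$. For $\eta<1/q$, the difference between this and $\eta\ln(1/(\eta q))$ is at most $\eta\ln A\le\ell\rho$.
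\end{proof}

\subsection{Upper bounds}
\paragraph{High-level idea.} We build two step functions $a\le b$ that are close to each other and enclose $D$, up to an expected $\ell_1$ error of $O(\eta)$. Their gap produces the terms involving $\theta$, and the part of $D$ outside them produces the terms involving $\eta$. Cumulative queries also give the exact mass of every step. This removes the first-order term from the entropy difference that has to be estimated.

\subsubsection{Enclosing a nearly monotone function}
\begin{lemma}\label{lem:bracket}
Let $N$ be a power of two, $m\ge1$ and $M\ge0$. Given query access to $y\colon[N]\to[0,\infty)$, a randomized algorithm with $O(m)$ queries finds a partition of $[N]$ into $O(m)$ intervals, and functions $0\le a\le b\le M$ constant on each of them, such that
\begin{enumerate}
\item[(i)] $\sum_i(b(i)^{1/4}-a(i)^{1/4})^4\lesssim NM/m^4$;
\item[(ii)] for every non-increasing $p\colon[N]\to[0,\infty)$,
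\[
\E\sum_i\dist(p(i),[a(i),b(i)])\lesssim\|y-p\|_1+\sum_i(p(i)-M)_+.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For every level $s\in[0,M)$, we define a search for the position at which $y$ crosses $s$. All searches share their randomness, and the algorithm carries out only a small part of them. We write $(u,u']$ for $\{u+1,\dots,u'\}$.

\paragraph{The searches.} Independently for each dyadic interval $J\subseteq[N]$, let $v(J)$ be the median of $y$ at three independent uniform points of $J$. Set $v(J)=+\infty$ for intervals to the left of $[N]$, and $v(J)=-\infty$ for those to its right.

At each scale $w=N,N/2,\dots,1$, the search has a center $c_w(s)\in[0,N]$, which is a multiple of $w$. Start with $c_N(s)=0$. For $w\ge2$ and $c=c_w(s)$, put
\[
c_{w/2}(s)=\begin{cases}
c+w/2&\text{if }v((c,c+w/2])>s,\\
c-w/2&\text{if }v((c,c+w/2])\le s\text{ and }v((c-w/2,c])\le s,\\
c&\text{otherwise.}
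\end{cases}
\]
The windows $V_w(s)=[c_w(s)-w,c_w(s)+w]$ are nested as $w$ decreases. Also, $c_w(s)$ is non-increasing in $s$, by induction on the scale. Indeed, the rule at a given center is monotone in $s$, and centers at least $w$ apart cannot cross in one step.

\paragraph{Accuracy of the searches.} Let $t_s=|\{i:p(i)>s\}|$ and $\delta_s=\dist(t_s,V_1(s))$. Let $E_s$ be the set of points at which exactly one of $y$ and $p$ exceeds $s$.

Call $J=(u,u']$ \emph{misleading} if $v(J)>s$ and $t_s\le u$, or if $v(J)\le s$ and $t_s\ge u'$. Intervals outside $[N]$ are never misleading. For the others, at least two of the three points must lie in $E_s$. This has probability at most $3(|E_s|/|J|)^2$.

Suppose that $t_s\in V_w(s)$ and that neither interval examined at this step is misleading. The three cases of the rule then give $t_s>c$, $t_s<c$ and $|t_s-c|<w/2$, respectively. In each case $t_s\in V_{w/2}(s)$.

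Initially $t_s\in V_N(s)$. If $t_s$ leaves the window at the step from scale $w$, then $\delta_s\le2w$. The medians of intervals of length $w/2$ are independent of $c_w(s)$. Summing over powers of two, we get
\[
\E\delta_s\le\sum_w2w\min\{1,24|E_s|^2/w^2\}\lesssim|E_s|.
\]
Since $\int_0^\infty|E_s|\,ds=\|y-p\|_1$, it follows that
\begin{equation}\label{eq:miss}
\E\int_0^M\delta_s\,ds\lesssim\|y-p\|_1.
\end{equation}

\paragraph{The algorithm.} For a dyadic interval $I=(u,u+w]$, classify the levels according to whether $c_w(s)$ is greater than $u+w$, equal to $u+w$, equal to $u$, or less than $u$. By monotonicity, these classes are four consecutive, possibly empty, subintervals of $[0,M)$. Let $a_I$ be the length of the first class and $b_I$ the total length of the first three.

The classes for $I$ determine those for both of its halves, with $O(1)$ further queries. Levels in the first or last class stay in that class. For the other levels we need only the four medians adjacent to $u$ and $u+w$.

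Put $\omega_I=b_I^{1/4}-a_I^{1/4}$. Starting from $[N]$, split an interval $I$ in half whenever $|I|>1$ and $|I|\omega_I^4>NM/m^5$. On a final interval of length greater than one, output $a_I$ and $b_I$. On a final singleton $\{i\}$, query $y(i)$ and output $a(i)=b(i)=\min\{y(i),M\}$.

\paragraph{Analysis.} A level lies strictly between $a_I$ and $b_I$ for at most two dyadic intervals of each length. Hence $\sum_{|I|=w}\omega_I\le2M^{1/4}$. The number of splits is therefore at most
\[
\sum_w\min\{N/w,\ 2(m^5w/N)^{1/4}\}\lesssim m.
\]
This bounds the numbers of queries and of intervals. It also proves (i), since each final interval contributes at most $NM/m^5$.

For (ii), let $i$ lie in a final interval $I$ of length greater than one. If $p(i)\le s<a_I$, then $t_s<i\le\min V_1(s)$. If $b_I<s<\min\{p(i),M\}$, then $\max V_1(s)<i\le t_s$. For each $s$, at most $\delta_s$ points satisfy one of these conditions. Integrating over $s$, the points in such intervals contribute at most $\int_0^M\delta_s\,ds$ plus the sum of their excesses $(p(i)-M)_+$. A singleton contributes at most $|y(i)-p(i)|+(p(i)-M)_+$. Now apply \eqref{eq:miss}.
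\end{proof}

From now on, fix $D\in\Mon_\eta$ and a non-increasing distribution $P$ with $\|D-P\|_1\le2\eta$. For functions $0\le a\le b$ on $[n]$, write
\[
\kappa_i=\big(\sqrt{b(i)}-\sqrt{a(i)}\big)^2,\qquad e_i=\dist(D(i),[a(i),b(i)]).
\]
We use the convention $0/0=0$.

\begin{lemma}\label{lem:global}
Suppose that $q\ge\ell$. With $O(q)$ dual queries, one can find a partition of $[n]$ into $O(q)$ intervals of length at most $n/q$, and functions $0\le a\le b$ constant on each of them, such that
\[
\E\sum_ib(i)\lesssim1,\qquad\E\sum_i\frac{\kappa_i^2}{b(i)}\lesssim\theta^4,\qquad\E\sum_i\kappa_i\lesssim\theta^2,\qquad\E\sum_ie_i\lesssim\eta.
\]
\end{lemma}
\begin{proof}
Extend $D$ and $P$ by zeros. Let $N_0$ be the least power of two exceeding $q$. Read $D$ on $[N_0]$, use singletons there, and set $a=b=D$.

For each of the $O(\ell)$ values $N=N_0,2N_0,\dots$ below $n$, draw a uniform point $z\in(N/2,N]$. Apply Lemma~\ref{lem:bracket} to $D$ on $(N,2N]$, with $M=D(z)$ and $m=q/\ell=1/\theta$. Finally, restrict to $[n]$ and make $O(q)$ more cuts to enforce the length bound.

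We have $\E[NM]=2D((N/2,N])$, and these expectations sum to at most $2$. This proves the first bound. Since $\kappa_i^2/b(i)\le16(b(i)^{1/4}-a(i)^{1/4})^4$, part (i) gives the second. The third follows from these two by Cauchy--Schwarz.

For $i\in(N,2N]$, monotonicity gives $(P(i)-M)_+\le|P(z)-D(z)|$. The expected sum of these excesses over all blocks is thus at most $2\|D-P\|_1$. Part (ii), with $p=P$, and the triangle inequality give the last bound.
\end{proof}

\subsubsection{Estimating the remainder}
We use the following Poissonized form of the Horvitz--Thompson estimator.

\begin{lemma}\label{lem:HT}
Let $W\colon[n]\to[0,\infty)$ be known, and put $\lambda_i=q(D(i)+W(i))$. With $O(q(1+\|W\|_1))$ dual queries in expectation, one can construct a random linear functional $Z$ that depends only on coordinates at which $D$ has been evaluated. For every fixed vector $f$ that vanishes wherever $\lambda_i=0$, the seminorm $\err(f)=\E|Z(f)-\sum_if_i|$ satisfies
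\[
\err(f)^2\le\sum_i\frac{f_i^2}{\exp(\lambda_i)-1}\le\sum_i\frac{f_i^2}{\lambda_i},
\qquad\quad
\err(f)\le2\sum_i|f_i|\exp(-\lambda_i).
\]
\end{lemma}
\begin{proof}
Draw $\mathrm{Poisson}(q)$ samples and mark the points seen. Also mark each $i$ independently with probability $1-\exp(-qW(i))$. The points are then marked independently, with probabilities $\pi_i=1-\exp(-\lambda_i)$. Evaluate $D$ at the marked points, and set $Z(f)=\sum_{i\text{ marked}}f_i/\pi_i$. The variable $\mathbf 1[i\text{ marked}]/\pi_i-1$ has mean zero, variance $(1-\pi_i)/\pi_i$, and expected absolute value $2(1-\pi_i)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:ent}]
It suffices to achieve the stated errors in expectation, with $O(q)$ expected queries. Markov's inequality then gives success probability $2/3$ with at most $Cq$ queries, for some constant $C$. Running the algorithm with $\lfloor q/C\rfloor$ in place of $q$ changes the total rates by constant factors. In particular, any increase in $\eta\ln_+(1/(\eta q))$ is $O(\rho)$. For $q<C$, the trivial error $\ln n$ is good enough.

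Below, $\err$ is conditional on the partition and on $a,b$. We average over these with Jensen's inequality. Decompositions of $f$ are used only in the analysis.

\paragraph{Dual access.} If $q\ge\ell$, take $a,b$ from Lemma~\ref{lem:global}. Otherwise take $a=b=0$. Let $\psi(x)=x\ln(1/(qx))$ and $f_i=\psi(D(i))-\psi(b(i))$. Then
\[
H(D)=\ln q+\sum_i\psi(b(i))+\sum_if_i.
\]
We estimate the last sum by Lemma~\ref{lem:HT}, with $W=b+1/n$.

For $0\le x\le z$ with $z>0$, we have $\psi(z)-\psi(x)=(z-x)\ln(1/(qz))-x\ln(z/x)$. Therefore
\begin{equation}\label{eq:psi}
|\psi(z)-\psi(x)|\le(z-x)(1+|\ln(qz)|).
\end{equation}
Furthermore,
\begin{equation}\label{eq:weight}
\frac{(1+|\ln(qz)|)^2}{\exp(\lambda)-1}\lesssim\frac{\ell^2}{qz}\min\{1,\sqrt{nz}\}
\qquad\text{whenever }\lambda\ge q(z+1/n).
\end{equation}
For $z\ge1/q$, this follows from $\exp(\lambda)-1\ge(qz)^2/2$. For $1/n\le z\le1/q$, use $|\ln(qz)|\le\ell$. For $u=nz<1$, use $\lambda\ge q/n$ and $u(1+\ell+\ln(1/u))^2\lesssim\ell^2\sqrt u$.

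Let $x_i$ be the point of $[a(i),b(i)]$ nearest to $D(i)$. Write $f=f'+f''$, where
\[
f'_i=\psi(x_i)-\psi(b(i)),\qquad f''_i=\psi(D(i))-\psi(x_i).
\]
Apply \eqref{eq:psi} and \eqref{eq:weight} to $f'_i$ with $z=b(i)$, and to $f''_i$ with $z=z_i=\max\{D(i),x_i\}$. Since $(b(i)-x_i)^2/b(i)\le4\kappa_i$ and $e_i\le z_i$, we obtain
\[
\err(f')\lesssim\ell\Big(\frac1q\sum_i\kappa_i\Big)^{1/2},\qquad
\err(f'')\lesssim\ell\Big(\frac1q\sum_ie_i\Big)^{1/2}.
\]
If $q<\ell$, the two sums are $0$ and $1$, and the error is $O(\ell/\sqrt q)$, as required. If $q\ge\ell$, the expected error is $O(\ell\theta/\sqrt q+\ell\sqrt{\eta/q})$. This proves the bound unless $0<\eta<1/q$.

In that case, split $f''$ according to whether $z_i\ge(\eta q)^2/n$. Where this holds, \eqref{eq:psi} gives
\[
|f''_i|\exp(-\lambda_i)\lesssim e_i\big(\ell+\ln(1/(\eta q))\big).
\]
Elsewhere, \eqref{eq:psi} and \eqref{eq:weight} give $(f''_i)^2/(\exp(\lambda_i)-1)\lesssim\ell^2\eta e_i$. The two bounds of Lemma~\ref{lem:HT} now yield $\E\err(f'')\lesssim\eta\ell+\eta\ln(1/(\eta q))$.

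\paragraph{Cumulative dual access.} We use a partition into $O(q)$ intervals of length at most $n/q$, specified below. Query their masses, and let $R$ be the distribution obtained by averaging $D$ on each interval. Then
\[
H(D)=H(R)-\sum_if_i,\qquad f_i=D(i)\ln\frac{D(i)}{R(i)}-D(i)+R(i)\ge0,
\]
with $f_i=0$ where $R(i)=0$. Put $\Lambda_i=1+\ln_+(D(i)/R(i))$. For every point $i$ and every interval $I$ of the partition,
\begin{equation}\label{eq:KL}
f_i\lesssim\Lambda_i\big(\sqrt{D(i)}-\sqrt{R(i)}\big)^2,\qquad\Lambda_i\le1+\ell,\qquad\sum_{i\in I}\Lambda_i^2\lesssim|I|.
\end{equation}
For the first inequality, bound $u\ln u-u+1$ by $(u-1)^2$ when $u\le4$, and by $u\ln u$ otherwise. The second holds because $D(i)/R(i)\le n/q$. The third follows from $\Lambda_i^2\lesssim1+D(i)/R(i)$.

\emph{The case $q\ge\ell$.} Use the partition of Lemma~\ref{lem:global}, and estimate $\sum_if_i$ with $W=R+b$. Let $\bar e_i$ be the average of $e$ on the interval containing $i$. By convexity, $\dist(R(i),[a(i),b(i)])\le\bar e_i$. Hence
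\[
\big(\sqrt{D(i)}-\sqrt{R(i)}\big)^2\le3(\kappa_i+e_i+\bar e_i).
\]
By \eqref{eq:KL}, we can write $f=f'+f''$ with $0\le f'_i\lesssim\Lambda_i\kappa_i$ and $0\le f''_i\lesssim\ell(e_i+\bar e_i)$. Since $\kappa$ and $b$ are constant on each interval,
\[
\err(f')^2\lesssim\frac1q\sum_i\frac{\Lambda_i^2\kappa_i^2}{b(i)}\lesssim\frac1q\sum_i\frac{\kappa_i^2}{b(i)}.
\]
Thus $\E\err(f')\lesssim\theta^2/\sqrt q=\ell\theta/q^{3/2}$. We also have $f''_i\le f_i\lesssim\ell(D(i)+R(i))\le\ell\lambda_i/q$. Consequently
\[
\sum_if''_i\lesssim\ell\sum_ie_i,\qquad\sum_i\frac{(f''_i)^2}{\lambda_i}\lesssim\frac{\ell^2}q\sum_ie_i,
\]
and Lemma~\ref{lem:HT} gives $\E\err(f'')\lesssim\ell\rho$.

\emph{The case $q<\ell$.} Let $\beta=n^{1/q}$, so that $\ln\beta\le2\ell/q$. Cut $[n]$ after each point $\lfloor\beta^j\rfloor$ with $0\le j<q$. Make $O(q)$ more cuts to enforce the length bound, and take $W=R$.

Let $P^*(i)$ be the maximum of $P$ on the interval containing $i$. Then $P^*(i)\le P(\lceil i/\beta\rceil)$, so $\sum_iP^*(i)\le2\beta$. The ratio $Y_i=P^*(i)/R(i)$ is constant on each interval of positive mass. Hence $\E_{i\sim D}Y_i\le2\beta$, and Markov's inequality gives $\Pr_{i\sim D}[Y_i>2\beta\exp(t)]\le\exp(-t)$. It follows that
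\[
\E_{i\sim D}\ln_+^2(2Y_i)\lesssim(1+\ln\beta)^2\lesssim(\ell/q)^2.
\]
Set $f''_i=\min\{f_i,\ell D(i)\}$ where $D(i)>2P(i)$, and $f''_i=0$ elsewhere. These points have total $D$-mass at most $4\eta$. The two bounds of Lemma~\ref{lem:HT} therefore give $\err(f'')\lesssim\ell\rho$.

Since $f_i\le R(i)+D(i)\ln_+(D(i)/R(i))$, the remainder $f'=f-f''$ satisfies $0\le f'_i\le R(i)+D(i)\ln_+(2Y_i)$ wherever $R(i)>0$. Thus
\[
\err(f')^2\lesssim\frac1q\big(1+\E_{i\sim D}\ln_+^2(2Y_i)\big)\lesssim\frac{\ell^2}{q^3}.
\]
As $\theta=1$ in this case, the proof is complete.
\end{proof}

\subsection{Additive estimation of support size}
The same lower-bound tools extend the support size bound of \cite{CR14} to cumulative queries.

\begin{corollary}
Let $0<\eps\le1/10$, and suppose that every nonzero probability of a distribution over $[n]$ is at least $1/n$. Estimating its support size to $\pm\eps n$ takes $\Theta(\min\{n,1/\eps^2\})$ queries in either model.
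\end{corollary}
\begin{proof}
For the upper bound, either read $D$ or, as in \cite{CR14}, average $1/D(i)\le n$ over $O(1/\eps^2)$ samples. For the lower bound we may assume that $n$ is large. Start from the uniform distribution, let $K=\lfloor n/2\rfloor$, and give the $j$th adjacent pair the masses $(2/n,0)$ when $x_j=1$. The support size is $n-|x|$. Apply Lemmas~\ref{lem:count} and~\ref{lem:sim} with $k_0=\lfloor K/2\rfloor$ and $k_1=k_0+\lfloor2\eps n\rfloor+1$.
\end{proof}

\end{document}
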